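\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\bw}{\mathbf w}
\newcommand{\bv}{\mathbf v}
\newcommand{\bz}{\mathbf z}
\newcommand{\bD}{\mathbf D}
\newcommand{\bb}{\mathbf b}
\newcommand{\W}{\mathcal W}
\renewcommand{\hat}{\widehat}

\begin{document}

\title{How Long Can a Counterfactual Be Trusted?\\
Optimal Program Evaluation with Many Trending Controls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The panel data approach and the synthetic control method predict a treated unit from untreated ones. In practice the series carry stochastic trends, and the $N$ candidate controls may outnumber the $T_1$ pre-treatment periods. We determine how precisely the average effect over $T_2$ later periods can then be estimated. For general sets of weights and any covariance of the trends, the minimax squared error is of order $1/T_2+T_2\varepsilon^2$, where $\varepsilon$ equates the local entropy of the weights with $\varepsilon T_1$. For convex weights on many controls, $\varepsilon\asymp(\log N/T_1)^{1/3}$. Even under exact cointegration, root-$T_2$ precision therefore ends at horizon $(T_1/\log N)^{1/3}$ and consistency ends at $(T_1/\log N)^{2/3}$. Forward selection on long differences attains this rate without sparsity or eigenvalue conditions. It comes with a confidence interval that is uniformly valid whether or not the units are cointegrated. Fitting a synthetic control to levels or to first differences is polynomially worse.
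\end{abstract}

\section{Introduction}

A policy that affects one country, region or market has no natural control group. The synthetic control method (Abadie and Gardeazabal, 2003; Abadie, Diamond and Hainmueller, 2010) and the panel data approach (PDA) of Hsiao, Ching and Wan (2012) build one. They fit a combination of untreated units before the intervention and extrapolate it afterwards.

Shi and Huang (2019) bring PDA to large pools of controls. They choose controls by forward selection, and they justify inference without assuming that the true weights are sparse. Their theory requires weakly dependent outcomes. Output, prices and trade are not weakly dependent in levels, so the researcher must either difference the data or work without a guarantee.

\begin{example}
Shi and Huang (2019) study Chinese imports of luxury watches with 88 candidate controls and 35 pre-treatment months. They fit growth rates, and then cumulate the predictions over 36 months to obtain a counterfactual in dollars. How fast does the error of such a level counterfactual grow?
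\end{example}

\begin{example}
Synthetic control studies such as Abadie, Diamond and Hainmueller (2015) match the level of per capita GDP. With many trending donors, a close fit can be spurious. If an exact cointegrating combination does exist, can it be found accurately enough to be used?
\end{example}

This paper answers both questions through four results.

First, we characterize the best attainable precision (Theorem \ref{thm:minimax}). Let $H(\varepsilon)$ be the local entropy of the set of admissible weights, measured in the covariance of the trends. In stationary regression the minimax rate is governed by the equation $H(\varepsilon)\asymp\varepsilon^2T_1$. With stochastic trends we show that it is governed by
\[
H(\varepsilon)\asymp\varepsilon T_1,
\]
and that the minimax squared error for the average treatment effect (ATE) is of order $1/T_2+T_2\varepsilon^2$. The lower bound holds with exogenous Gaussian errors. The upper bound allows endogeneity, non-Gaussian data, drifts and any cointegration among the controls.

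For a fixed number of controls the equation gives the familiar superconsistent rate $1/T_1$. For dense convex weights it gives only $(\log N/T_1)^{1/3}$. In that case no method can estimate the ATE with a worst-case error of smaller order than $(\log N/T_1)^{1/6}$, at any horizon.

Second, forward selection attains the dense rate when it is run on differences of block averages (Theorem \ref{thm:fs}). The best block length is about $(T_1/\log N)^{1/3}$, and the procedure chooses the length from the data. Under an eigenvalue condition, the same procedure attains the sparse rate up to logarithms.

Third, a placebo interval covers the ATE uniformly, with or without cointegration, and its length is of the order of the estimation error (Theorem \ref{thm:ci}).

Fourth, both common practices are suboptimal (Theorem \ref{thm:levels}). The synthetic control fitted to levels can have exponent $1/4$ in place of $1/3$. Fitted to first differences, it can have exponent $0$.

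\medskip
\textbf{Literature Review.} Bai, Li and Ouyang (2014), Li (2020), Cattaneo, Feng and Titiunik (2021) and Harvey and Thiele (2021) treat integrated outcomes with few controls. Masini and Medeiros (2021) allow many controls under sparsity. Smeekes and Wijler (2021) and Mei and Shi (2024) derive Lasso rates for sparse regressions on integrated series. Chernozhukov, W\"uthrich and Zhu (2025) allow dense weights when the nonstationarity is largely shared by all units. Shi, Xi and Xie (2025) and Liu and Xu (2026) propose estimators aimed at spurious matching of trends, and Spruk (2026) studies time splitting and anchoring. We know of no minimax lower bound for counterfactual prediction with many integrated controls, and of no optimal rate for dense weights under an unrestricted trend covariance.

Several ingredients are borrowed. Regression on a band of frequencies goes back to Engle (1974) and Robinson (1994), and Sun, Ben-Michael and Feller (2024) study temporal aggregation for synthetic controls. Entropy characterizations of minimax rates are due to Le Cam (1973), Birg\'e (1983) and Yang and Barron (1999). Our two inequalities for greedy algorithms are those of Barron, Cohen, Dahmen and DeVore (2008) and Das and Kempe (2011). Placebo dates are used by Andrews (2003) and Abadie, Diamond and Hainmueller (2015). Separating selection from inference in time is the idea of Shi and Huang (2019). Our spurious fit is built from the expansion of a random walk used by Phillips (1998).

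\medskip
\textbf{Notations.} Unit $0$ is treated and $\mathcal N=\{1,\dots,N\}$ indexes the controls. The pre-treatment periods are $1-T_1,\dots,0$, and the post-treatment periods are $1,\dots,T_2$. We write $\nabla$ for the first difference, $L=\log(NT_1)$, $\|\bw\|_\Omega^2=\bw'\boldsymbol\Omega\bw$ and $\bb(\bw)=(1,-\bw')'$. Limits are taken as $T_1\to\infty$, with $N$ and $T_2$ depending on $T_1$. The constants $c$ and $C$ may change between appearances and depend only on the constants in the assumptions. ``With probability approaching one'' is abbreviated w.p.a.1.

\medskip
\textbf{Plan.} Section 2 describes the procedure and Section 3 develops the theory. Section 4 examines levels and first differences. All proofs are in the appendix.

\section{Panel Data Approach with Trending Controls}

\subsection{Model and Estimand}

Let $\bz_t=(y^0_{0t},y_{1t},\dots,y_{Nt})'$ collect the untreated outcomes in levels. We observe the controls throughout. For the treated unit we observe $y_{0t}=y^0_{0t}$ if $t\le0$, and $y_{0t}=y^0_{0t}+\Delta_t$ if $t\ge1$. The effects $\Delta_t$ are unrestricted and may be random. The target is
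\[
\bar\Delta=T_2^{-1}\sum_{t=1}^{T_2}\Delta_t .
\]

The \emph{contrast} at scale $\ell$ is the mean of $\ell$ periods minus the mean of the preceding $\ell$ periods:
\begin{equation}\label{eq:contrast}
\bD^\ell_t=\frac1\ell\sum_{s=1}^{\ell}(\bz_{t+s}-\bz_{t+s-\ell})
=\sum_{|i|<\ell}\Big(1-\frac{|i|}{\ell}\Big)\nabla\bz_{t+1+i}.
\end{equation}
It uses a \emph{window} of $2\ell$ periods and depends on the increments only. The increments will be stationary, so we can define
\[
V_\ell(\bw)=\Var\big(\bb(\bw)'\bD^\ell_t\big).
\]
The observed version of $\bb(\bw)'\bD^{T_2}_0$ is a difference-in-differences estimator of $\bar\Delta$, and $V_{T_2}(\bw)$ is the variance of its error. The aim of selection is to make this variance small.

Let the gap $g$ be the smallest power of two not below $L^2$. Divide the pre-treatment period into four consecutive segments, the first three of length $\lfloor T_1/4\rfloor$. These three are the training, validation and placebo segments. At scale $\ell$, each of them holds
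\[
m_\ell=\big\lfloor\lfloor T_1/4\rfloor/(2\ell+g)\big\rfloor
\]
windows, each followed by $g$ unused periods. Note that
\begin{equation}\label{eq:m}
m_\ell\ge\frac{T_1}{10(\ell+g)}\qquad\text{whenever }\ell+g\le T_1/80 .
\end{equation}
The fourth segment contains the first half of the window of $\bD_0^{T_2}$. We put $q=m_{T_2}$.

\subsection{Forward Selection on Contrasts}

Let $\mathcal S$ be the set of integers among $T_2,T_2/2,T_2/4,\dots$.

\begin{description}
\item[Step 1:] For each $\ell\in\mathcal S$, treat the $m_\ell$ training contrasts as observations. Regress the treated unit on an intercept, and repeatedly add the control that most reduces the sum of squared residuals. Stop if no control reduces it.
\item[Step 2:] Record the least squares weights $\hat\bw_{\ell,R}$ after $R=0,1,2,4,8,\dots$ steps, for $R\le m_\ell$.
\item[Step 3:] Let $\hat\bw$ be the recorded vector $\bw$ that minimizes the sample variance of $\bb(\bw)'\bD^{T_2}$ over the $q$ validation windows.
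\end{description}

Step 1 is the algorithm of Shi and Huang (2019) applied to aggregated data. The procedure requires no knowledge of the trends, the cointegration rank or the size of the weights.

\subsection{Post-Selection Inference}

Let $\xi_1,\dots,\xi_q$ be the values of $\bb(\hat\bw)'\bD^{T_2}$ in the placebo windows, with order statistics $\xi_{(1)}\le\dots\le\xi_{(q)}$. The observed contrast around the intervention is $\tilde\xi=\bb(\hat\bw)'\bD_0^{T_2}+\bar\Delta$. With $k=\lfloor\alpha(q+1)/2\rfloor$, we report
\begin{equation}\label{eq:est}
\hat\Delta=\tilde\xi-\frac1q\sum_{i=1}^q\xi_i,
\qquad
I_\alpha=\big[\tilde\xi-\xi_{(q+1-k)},\ \tilde\xi-\xi_{(k)}\big].
\end{equation}
Subtracting the placebo mean removes any drift that the weights fail to match.

\section{Asymptotic Analysis}

\subsection{Regularity Conditions}

Let $\beta(k)$ and $\rho(k)$ be the absolute regularity coefficient and the maximal correlation between $(\nabla\bz_t)_{t\le0}$ and $(\nabla\bz_t)_{t\ge k}$.

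\begin{assumption}\label{a:proc}
The process $(\nabla\bz_t)_{t\in\mathbb Z}$ is strictly stationary with finite fourth moments, and there are constants $c_2>0$, $c_1\ge e^{c_2}$ and $\kappa\ge3$ such that:

(a) $\beta(k)\le c_1Ne^{-c_2k}$ and $\rho(k)\le c_1e^{-c_2k}$ for all $k\ge1$;

(b) $E\zeta^4\le\kappa(E\zeta^2)^2$ for every finite linear combination $\zeta$ of the centered increments.
\end{assumption}

\begin{assumption}\label{a:dim}
$\log N=T_1^{o(1)}$ and $T_2\le T_1/\log T_1$.
\end{assumption}

Part (a) is implied by geometric uniform mixing of the increments, the dependence condition of Shi and Huang (2019). Part (b) holds for linear processes with independent innovations of bounded kurtosis. The lower bounds on $c_1$ and $\kappa$ ensure that Gaussian 1-dependent increments are included. Each series may be $I(0)$ or $I(1)$, with any drift. All results below are uniform over the data generating processes (DGPs) that satisfy Assumption \ref{a:proc} with fixed constants.

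\begin{lem}\label{lem:basic}
Under Assumptions \ref{a:proc} and \ref{a:dim}, the following hold for large $T_1$.

(a) There is a constant $K$ such that $\Var(\bv'\bD^{n\ell}_t)\le Kn\Var(\bv'\bD^\ell_t)$ for all $\bv$, $n$ and $\ell$.

(b) Take at most $T_1$ stretches of increments that are at least $g$ periods apart. Their joint law is within $1/T_1$ in total variation of the product of their laws.

(c) Let $V(\bv)=\Var(\bv'\bD^\ell_t)$, and let $\hat V(\bv)$ be the sample variance, with divisor $m$, of $m$ independent copies. For $\delta\in(0,1)$,
\[
\Pr\{\hat V(\bv)>(1+\delta)V(\bv)\}\le\kappa/(\delta^2m).
\]
There is an absolute constant $C_0$ such that, for any $p$-dimensional subspace and any $\pi\in(0,1)$, if $m\ge C_0\kappa\{p+\log(2/\pi)\}/\delta^2$, then $\hat V\ge(1-\delta)V$ on the whole subspace with probability at least $1-\pi$.
\end{lem}

Part (a) lets us learn the weights at a short scale, where observations are plentiful, and use them at a long one.

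\subsection{Generic Post-Selection Inference}

\begin{thm}\label{thm:ci}
Suppose Assumptions \ref{a:proc} and \ref{a:dim} hold, and fix $\alpha\in(0,1)$. Let $\hat\bw$ be any function of the contrasts in the training and validation windows, and put $V=V_{T_2}(\hat\bw)$. Then
\[
\Pr(\bar\Delta\in I_\alpha)\ge1-\alpha-o(1),\qquad
\Pr\big(|\hat\Delta-\bar\Delta|>x\sqrt V\big)\le2/x^2+o(1)\quad\text{for all }x>0,
\]
and the length of $I_\alpha$ is at most $4\sqrt{V/\alpha}$ w.p.a.1.
\end{thm}

No cointegration is assumed. If the fit is spurious, the interval becomes wide and keeps its coverage. What remains is to find how small $V$ can be made, and whether any other kind of estimator can do better.

\subsection{The Minimax Rate}

Fix a positive semidefinite $N\times N$ matrix $\boldsymbol\Omega$ and a set $\W\subset\mathbb R^N$ that is bounded in $\|\cdot\|_\Omega$. Let $\mathcal M(\W,\boldsymbol\Omega)$ consist of the DGPs that satisfy Assumption \ref{a:proc} and admit a decomposition
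\[
\bz_t=\boldsymbol\mu_0+\boldsymbol\mu t+\boldsymbol\tau_t+\mathbf c_t
\]
with three properties.
\begin{enumerate}
\item[(i)] The trend $\boldsymbol\tau_t$ has serially uncorrelated increments, whose control block has covariance $\boldsymbol\Omega$.
\item[(ii)] Some $\bw_0\in\W$ cointegrates: $\bb(\bw_0)'\boldsymbol\tau_t=0$ for all $t$.
\item[(iii)] The cycle satisfies $\Var\big(\sum_{t\in J}\bb(\bw)'\mathbf c_t\big)\le|J|$ for every $\bw\in\W$ and every interval $J$.
\end{enumerate}
The constant in (iii) is a normalization. The trend and the cycle may be correlated in any way. The squared coefficients in \eqref{eq:contrast} sum to $a_\ell^2=(2\ell^2+1)/(3\ell)\in[2\ell/3,\ell]$. The triangle inequality therefore gives
\begin{equation}\label{eq:V}
\Big|V_\ell(\bw)^{1/2}-a_\ell\|\bw-\bw_0\|_\Omega\Big|\le2/\sqrt\ell,
\qquad\bw\in\W .
\end{equation}

Let $e^{H(\varepsilon)}$ be the largest number of points of $\W$ that lie within $\varepsilon$ of some point of $\W$ and are more than $\varepsilon/4$ apart. Distances are in $\|\cdot\|_\Omega$. Define
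\[
\varepsilon_*(n)=\sup\{\varepsilon\ge0:H(\varepsilon)\ge\varepsilon n\},
\qquad
r(\varepsilon)=\big(1/T_2+T_2\varepsilon^2\big)^{1/2}.
\]
The upper bound needs a mild restriction on the size of $\W$.

\begin{assumption}\label{a:cover}
For a constant $\gamma\in(0,1)$, the set $\W$ is covered by at most $\exp(T_1^{1-\gamma})$ balls of radius $T_1^{-\gamma}$.
\end{assumption}

\begin{thm}\label{thm:minimax}
Suppose Assumption \ref{a:dim} holds.

(a) For every estimator $\check\Delta$, there are a Gaussian DGP in $\mathcal M(\W,\boldsymbol\Omega)$ and effects $(\Delta_t)$ such that
\[
\Pr\big\{|\check\Delta-\bar\Delta|\ge c\,r(\varepsilon_*(4T_1))\big\}\ge1/8 .
\]

(b) Suppose also that Assumption \ref{a:cover} holds. There is a constant $c_*\in(0,1)$ such that, for each $\alpha>0$, some estimator $\hat\Delta$ and constant $C_\alpha$ satisfy
\[
\Pr\big\{|\hat\Delta-\bar\Delta|\le C_\alpha\,r(\varepsilon_*(c_*T_1))\big\}\ge1-\alpha
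\]
for all large $T_1$, all DGPs in $\mathcal M(\W,\boldsymbol\Omega)$ and all effects.

(c) If $\W$ is convex, then $\varepsilon_*(c_*T_1)\le(4/c_*)\,\varepsilon_*(4T_1)$, so the two bounds have the same order.
\end{thm}

Equation \eqref{eq:V} explains the result. A weight error of size $\varepsilon$ becomes visible above the cycle only at scales $\ell\gtrsim1/\varepsilon$. The sample contains about $\varepsilon T_1$ contrasts at that scale. Longer scales have a stronger signal, but they are too few to add more than a constant factor of information.

\begin{example}\label{ex:rates}
The table gives the order of $\varepsilon_*(n)$ for $n\asymp T_1$. Here $a>2/3$ is a constant, $s\le N/8$, and $s,\nu\le T_1^{1-c}$. The calculations are in Appendix \ref{app:ex}.
\begin{center}
\begin{tabular}{lll}
\hline
Weights $\W$ & Trends & $\varepsilon_*$\\
\hline
Simplex, $N\ge T_1^a$ & $\boldsymbol\Omega=\mathbf I$ & $(\log N/T_1)^{1/3}$\\
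$s$-sparse vectors in the unit ball & $\boldsymbol\Omega=\mathbf I$ & $s\log(N/s)/T_1$\\
Unit ball of $\|\cdot\|_\Omega$ & $\operatorname{rank}\boldsymbol\Omega=\nu$ & $\nu/T_1$\\
\hline
\end{tabular}
\end{center}
In every row, root-$T_2$ precision is possible exactly when $T_2=O(1/\varepsilon_*)$. Consistency is possible exactly when $T_2\to\infty$ and $T_2=o(1/\varepsilon_*^2)$. The third row shows that having few common trends matters a great deal.
\end{example}

\begin{rem}
When $\varepsilon_*\gtrsim1/T_1$, the proof gives matching bounds of order $\varepsilon_*$ for $\|\hat\bw-\bw_0\|_\Omega$. It thus also determines the minimax rate of high-dimensional cointegrating regression. Part (a) limits confidence intervals as well. Applying it to the midpoint shows that a uniformly valid 95\% interval has length of order at least $r(\varepsilon_*)$ with probability bounded away from zero, under some DGP.
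\end{rem}

\subsection{Efficacy of Forward Selection}

The estimator in Theorem \ref{thm:minimax}(b) searches over a net and uses $\W$ and $\boldsymbol\Omega$. We now turn to the feasible procedure of Section 2.2. Define
\[
A_\ell(\bw)=\sum_{j\in\mathcal N}|w_j|\Var(D^\ell_{jt})^{1/2}.
\]
Put $K_\ell=1$ if $\ell=T_2$, and $K_\ell=KT_2/\ell$ otherwise.

\begin{thm}\label{thm:fs}
Suppose Assumptions \ref{a:proc} and \ref{a:dim} hold. Fix $\delta>0$, and take any nonrandom sequences $\ell\in\mathcal S$ and $\bw\in\mathbb R^N$.

(a) The weights chosen by forward selection satisfy, w.p.a.1,
\[
V_{T_2}(\hat\bw)\le K_\ell\Big\{(1+\delta)V_\ell(\bw)+C_\delta A_\ell(\bw)^2\,\frac{(\ell+g)L}{T_1}\Big\}.
\]

(b) Suppose in addition that the variances of all increments are bounded by a constant, and that $\bw$ has at most $s\ge1$ nonzero entries. Suppose that every principal submatrix of $\Var(\bD^\ell_{\mathcal Nt})$ of order at most $T_1$ has eigenvalues at least $\eta\ell$. If $(s/\eta)(\ell+g)L\log T_1\le c_\delta T_1$, then w.p.a.1
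\[
V_{T_2}(\hat\bw)\le K_\ell\big\{(1+\delta)V_\ell(\bw)+T_1^{-2}\big\}.
\]
\end{thm}

Part (a) assumes no factor model, sparsity, eigenvalue bound or cointegration. Suppose the increments have bounded variances and $T_2^2(T_2+g)L/T_1\to0$. Taking $\ell=T_2$ then gives
\[
V_{T_2}(\hat\bw)\le(1+o_p(1))V_{T_2}(\bw)+o_p(1/T_2)
\]
for any weights of bounded $L_1$ norm. At short horizons, selection therefore costs nothing to first order. At longer horizons it attains the minimax rate.

\begin{cor}\label{cor:fs}
Suppose Assumptions \ref{a:proc} and \ref{a:dim} hold, $T_2$ is a power of two, and the variances of all increments are bounded by a constant. Suppose some $\bw_0$ satisfies $V_\ell(\bw_0)\le4/\ell$ for all $\ell$. Then $\hat\Delta-\bar\Delta$ and the length of $I_\alpha$ are both $O_p(r(\varepsilon))$, where:

(a) $\varepsilon=(L/T_1)^{1/3}$ if $\|\bw_0\|_1\le1$;

(b) $\varepsilon=sL\log T_1/(\eta T_1)$ if $\bw_0$ is $s$-sparse, the eigenvalue bound of Theorem \ref{thm:fs}(b) holds for all $\ell\in\mathcal S$, and $s/\eta\le T_1^{1-c}$.
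\end{cor}

The DGPs that prove the lower bounds in the first two rows of Example \ref{ex:rates} satisfy these hypotheses. Hence rate (a) is minimax when $N\ge T_1^a$, including the logarithm, and rate (b) is minimax up to logarithms when $\eta$ is constant. One procedure attains both without knowing whether the weights are dense or sparse.

\section{Comparison with Levels and First Differences}

Let $\check\bw$ be a synthetic control, that is, a minimizer of the pre-treatment sum of squared residuals over the simplex. Let $\check\Delta$ be the post-treatment mean of $y_{0t}-\check\bw'\mathbf y_{\mathcal Nt}$, minus any function of the pre-treatment data. This form allows any intercept, anchor or drift correction.

\begin{thm}\label{thm:levels}
Suppose Assumption \ref{a:dim} holds and $N\ge T_1^3$. In each case below there is a Gaussian DGP with bounded increment variances, and with $V_\ell(\bw_0)=2/\ell$ for some $\bw_0$ in the simplex, such that the stated event has probability at least $0.4$ for large $T_1$.

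(a) If $\check\bw$ is fitted to levels, with or without an intercept, then $|\check\Delta-\bar\Delta|\ge c\,T_2^{1/2}(\log N/T_1)^{1/4}$.

(b) If $\check\bw$ is fitted to first differences, then $|\check\Delta-\bar\Delta|\ge c\,T_2^{1/2}$.
\end{thm}

At horizons with $(T_1/\log N)^{1/2}\ll T_2\ll(T_1/\log N)^{2/3}$, both estimators are therefore inconsistent under DGPs for which Corollary \ref{cor:fs} gives consistency. The two failures have the same source. Some donors share the treated unit's cycle but carry an extra trend. First differences give that trend too little weight. In levels, the trend can be cancelled in sample by a spurious combination of other random walks.

\section{Conclusion}

With stochastic trends and many controls, a counterfactual has a finite useful horizon. The equation $H(\varepsilon)\asymp\varepsilon T_1$ determines it. For dense weights, forward selection on contrasts of an intermediate scale reaches that horizon, and placebo windows report the resulting uncertainty.

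The results have limits. They concern orders of magnitude, and we have not studied finite-sample performance. Assumption \ref{a:proc} excludes local-to-unity roots and fractional integration. The lower bound uses unrestricted effect paths, so assuming a constant effect could improve the rate. For general $\W$, we do not claim that the minimax rate is attainable in polynomial time.

\appendix
\section{Technical Proofs}

\subsection{Proof of Lemma \ref{lem:basic}}

\textbf{Part (a).} The coefficient function $i\mapsto(1-|i|/(n\ell))_+$ is linear between multiples of $\ell$. Interpolating it at those points gives
\[
\bD_t^{n\ell}=\sum_{|k|<n}(1-|k|/n)\,\bD^\ell_{t+k\ell}.
\]
For $k\ge2$, two terms at lag $k$ use increments that are at least $(k-2)\ell+2\ge k$ periods apart. Their projections on $\bv$ thus have correlation at most $\rho(k)$ in absolute value. The squared coefficients sum to at most $n$. The claim follows with $K=3+2\sum_{k\ge2}c_1e^{-c_2k}$.

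\textbf{Part (b).} By the definition of $\beta$, making the last stretch independent of the earlier ones changes the joint law by at most $\beta(g)$. Induction bounds the total change by $T_1\beta(g)$, as in Yu (1994). Since $g\ge L^2$, we have $\beta(g)\le T_1^{-2}$ for large $T_1$.

\textbf{Part (c).} The sample variance is at most the average of the squared deviations from the true mean. That average has mean $V$ and variance at most $\kappa V^2/m$, so Chebyshev's inequality gives the first claim.

For the second we use Theorem 1.1 of Oliveira (2016). Let $\boldsymbol\zeta\in\mathbb R^d$ satisfy $E(\bv'\boldsymbol\zeta)^4\le h\{E(\bv'\boldsymbol\zeta)^2\}^2$ for all $\bv$. Take $m\ge Ch\{d+\log(2/\pi)\}/\delta^2$ independent copies, where $C$ is an absolute constant. The theorem states that, with probability at least $1-\pi$,
\[
m^{-1}\sum_i(\bv'\boldsymbol\zeta_i)^2\ge(1-\delta)E(\bv'\boldsymbol\zeta)^2\qquad\text{for all }\bv .
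\]
Apply it to the constant $1$ together with the centered contrasts on the subspace. For a scalar $u$ and a centered combination $\zeta$,
\[
E(u+\zeta)^4\le8(u^4+E\zeta^4)\le8\kappa(u^2+E\zeta^2)^2,
\]
so we may take $h=8\kappa$ and $d=p+1$. Minimizing over $u$ proves the claim. \qed

\subsection{Proof of Theorem \ref{thm:ci}}

Put $\xi_0=\bb(\hat\bw)'\bD_0^{T_2}$, so that $\tilde\xi=\xi_0+\bar\Delta$. The data that determine $\hat\bw$, the $q$ placebo windows and the window of $\bD_0^{T_2}$ are at least $g$ periods apart. By Lemma \ref{lem:basic}(b) we may treat them as independent, at a cost of $1/T_1$ in probability. Given $\hat\bw$, the variables $\xi_0,\dots,\xi_q$ are then i.i.d.\ with variance $V$. Also $q\ge c\log T_1\to\infty$ by \eqref{eq:m}.

Coverage is the event $\xi_{(k)}\le\xi_0\le\xi_{(q+1-k)}$. By exchangeability it fails with probability at most $2k/(q+1)\le\alpha$.

The error $\hat\Delta-\bar\Delta=\xi_0-q^{-1}\sum_i\xi_i$ has conditional mean zero and variance at most $2V$. Chebyshev's inequality gives the second claim.

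Finally, each $\xi_i$ is farther than $2\sqrt{V/\alpha}$ from its mean with probability at most $\alpha/4$. Since $k/q\to\alpha/2$, fewer than $k$ of them are that far w.p.a.1. This bounds the length. \qed

\subsection{Proof of Theorem \ref{thm:minimax}}

\textbf{Part (a).} Write $\varepsilon_*=\varepsilon_*(4T_1)$, and suppose first that $\varepsilon_*\ge2/T_1$. Choose $\varepsilon\ge\varepsilon_*/2$ with $H(\varepsilon)\ge4\varepsilon T_1$. Take a packing of size $e^{H(\varepsilon)}$ around a center $\bw_c$, and draw $\bw$ uniformly from it.

Let the controls be a Gaussian random walk with increment covariance $\boldsymbol\Omega$, started from zero at time $-T_1$. Let
\[
y^0_{0t}=\bw'\mathbf y_{\mathcal Nt}+u_t,
\]
where the $u_t$ are i.i.d.\ $N(0,1)$ and independent of the controls. For each $\bw$ the increments are Gaussian and 1-dependent, and the DGP belongs to $\mathcal M(\W,\boldsymbol\Omega)$. Set $\Delta_t=-y^0_{0t}$. The treated unit is then observed to be zero after the intervention. Estimating $\bar\Delta$ is the same as predicting $Y=T_2^{-1}\sum_{t=1}^{T_2}y^0_{0t}$.

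\emph{Information in the pre-treatment sample.} Let $\mathbf y$ and $\mathbf X$ be the pre-treatment data on the treated unit and the controls. Let $\mathbf B$ be the $T_1\times T_1$ matrix with $1$ on the diagonal and $-1$ just below it. Then $\boldsymbol\Gamma=(\mathbf B'\mathbf B)^{-1}$ is the covariance matrix of a standard random walk. The vector $\mathbf y-\mathbf X\bw_c$ has covariance at most $\mathbf I+\varepsilon^2\boldsymbol\Gamma$.

Write $\mathsf h$ for differential entropy. Since $\mathbf X$ is independent of $\bw$, the mutual information between $\bw$ and $(\mathbf y,\mathbf X)$ equals
\[
\mathsf h(\mathbf y\mid\mathbf X)-\mathsf h(\mathbf u)
\le\mathsf h(\mathbf y-\mathbf X\bw_c)-\mathsf h(\mathbf u)
\le\tfrac12\log\det(\mathbf I+\varepsilon^2\boldsymbol\Gamma).
\]
We have $\det\mathbf B=1$, and $\mathbf B+\mathbf B'$ is positive semidefinite. Hence
\[
\det(\mathbf I+\varepsilon^2\boldsymbol\Gamma)=\det(\mathbf B'\mathbf B+\varepsilon^2\mathbf I)
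\le\det\{(\mathbf B+\varepsilon\mathbf I)'(\mathbf B+\varepsilon\mathbf I)\}=(1+\varepsilon)^{2T_1}.
\]
The information is therefore at most $\varepsilon T_1$.

Draw $\tilde\bw$ from the posterior of $\bw$ given $(\mathbf y,\mathbf X)$, conditionally independently of $\bw$. Since $\varepsilon T_1\ge1$, Fano's inequality gives
\[
\Pr(\tilde\bw\ne\bw)\ge1-\frac{\varepsilon T_1+\log2}{4\varepsilon T_1}>\frac12 .
\]

\emph{From weights to effects.} Define $\tilde Y$ like $Y$, using $\tilde\bw$, the same post-treatment controls and fresh noise. The later increments of the controls are independent of $(\mathbf y,\mathbf X,\bw,\tilde\bw)$. So $Y$ and $\tilde Y$ have the same joint law with the observed data.

Given $(\mathbf y,\mathbf X,\bw,\tilde\bw)$, the difference $Y-\tilde Y$ is Gaussian. On the event $\tilde\bw\ne\bw$, its variance is
\[
\|\bw-\tilde\bw\|_\Omega^2\sum_{t=1}^{T_2}(t/T_2)^2+\frac2{T_2}
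\ \ge\ v:=\frac{T_2\varepsilon^2}{48}+\frac2{T_2}.
\]
A Gaussian variable with any mean exceeds half its standard deviation in absolute value with probability above $1/2$. Thus $\Pr(|Y-\tilde Y|\ge\sqrt v/2)\ge1/4$. On this event any predictor misses $Y$ or $\tilde Y$ by at least $\sqrt v/4$. By symmetry it misses $Y$ by that much with probability at least $1/8$. This is an average over the prior, so it holds for some $\bw$ in the packing. Since $v\ge c\,r(\varepsilon_*)^2$, the claim follows.

If $\varepsilon_*<2/T_1$, then $r(\varepsilon_*)^2\le5/T_2$. The same argument applies with a one-point prior and $v=2/T_2$.

\medskip
\textbf{Part (b).} Put $c_3=1/(4C_0\kappa)$, $c_*=c_3/2000$ and
\[
\varepsilon=2\varepsilon_*(c_*T_1)+M/T_1,
\]
where $M\ge160$ will be chosen large in terms of $\alpha$. Then $H(d)<c_*dT_1$ for all $d>\varepsilon/2$. Assumption \ref{a:cover} gives $H(d)\le T_1^{1-\gamma}$ for $d\ge8T_1^{-\gamma}$. Hence $\varepsilon=O(T_1^{-\gamma})$, and $g\le1/\varepsilon$ for large $T_1$.

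\emph{A net.} Let $\mathcal V$ be a maximal subset of $\W$ whose points are more than $\varepsilon$ apart. The part of $\W$ in a ball of radius $d$ centered in $\W$ is covered by $e^{H(d)}$ balls of radius $d/4$ centered in $\W$. Repeat this until the radius is at most $\varepsilon/2$, at which point each ball holds at most one point of $\mathcal V$. Summing the exponents gives
\begin{equation}\label{eq:count}
\#\{\bw\in\mathcal V:\|\bw-\bw'\|_\Omega\le d\}\le\exp(\tfrac43c_*dT_1)
\qquad\text{for all }\bw'\in\W .
\end{equation}
Together with Assumption \ref{a:cover}, this shows that $\log|\mathcal V|=O(T_1^{1-\gamma})$.

\emph{The estimator.} Let $\hat V_\ell(\bw)$ be the sample variance of $\bb(\bw)'\bD^\ell$ over the training windows. Let $\hat\bw$ minimize over $\mathcal V$ the criterion
\[
Q(\bw)=\max\{\ell\,\hat V_\ell(\bw):\ \ell\text{ a power of two},\ g\le\ell\le1/\varepsilon\},
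\]
and define $\hat\Delta$ by \eqref{eq:est}. At these scales $m_\ell\ge T_1/(20\ell)$ by \eqref{eq:m}. By Lemma \ref{lem:basic}(b) we may treat the windows of each scale as independent, at a total cost of $O(\log T_1/T_1)$.

\emph{A nearby point has a small criterion.} Take $\bw_1\in\mathcal V$ within $\varepsilon$ of $\bw_0$. By \eqref{eq:V}, $V_\ell(\bw_1)\le9/\ell$ for $\ell\le1/\varepsilon$. Chebyshev's inequality, as in Lemma \ref{lem:basic}(c), gives
\[
\Pr\{Q(\bw_1)>18\}\le\sum_\ell\kappa/m_\ell\le40\kappa/M .
\]

\emph{Distant points have a large criterion.} Suppose $\bw\in\mathcal V$ and $\|\bw-\bw_0\|_\Omega\ge16/\ell$ at one of the scales. Then \eqref{eq:V} gives $V_\ell(\bw)\ge121/\ell$. Lemma \ref{lem:basic}(c) with $p=1$ and $\delta=1/2$ yields
\begin{equation}\label{eq:far}
\Pr\{Q(\bw)\le18\}\le2e\cdot\exp(-c_3m_\ell).
\end{equation}
Let $d$ be an integer power of two with $32\varepsilon\le d\le32/g$. For the points at distance in $(d/2,d]$ from $\bw_0$, use $\ell=32/d$, so that $m_\ell\ge dT_1/640$. By \eqref{eq:count} and \eqref{eq:far}, some such point has $Q\le18$ with probability at most $2e\cdot\exp(-c_3dT_1/1200)$. Since $dT_1\ge32M$, the sum over $d$ tends to zero as $M\to\infty$.

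For the points farther than $32/g$, use $\ell=g$. Their total probability is $o(1)$, because $m_g\ge T_1^{1-o(1)}\gg\log|\mathcal V|$.

For large $M$ we conclude that $\|\hat\bw-\bw_0\|_\Omega\le32\varepsilon$ with probability at least $1-\alpha/2$. On this event \eqref{eq:V} and $T_2\le T_1$ give
\[
V_{T_2}(\hat\bw)\le\big(32\varepsilon\sqrt{T_2}+2/\sqrt{T_2}\big)^2\le C_\alpha\,r(\varepsilon_*(c_*T_1))^2 .
\]
Theorem \ref{thm:ci} completes the proof.

\medskip
\textbf{Part (c).} If $\W$ is convex, shrinking a packing toward its center keeps it in $\W$. Hence $H$ is nonincreasing on $(0,\infty)$. If $H(\varepsilon)\ge c_*\varepsilon T_1$, then $\varepsilon'=c_*\varepsilon/4$ satisfies $H(\varepsilon')\ge4\varepsilon'T_1$. \qed

\subsection{Calculations for Example \ref{ex:rates}}\label{app:ex}

Let $k\le N/8$. A random $k$-subset of $\mathcal N$ meets a fixed one in at least $k/2$ points with probability at most $(4k/N)^{k/2}$. A greedy choice therefore gives $\exp\{ck\log(N/k)\}$ subsets whose pairwise intersections are smaller than $k/2$.

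\emph{Simplex.} Put weight $1/k$ on each member of such a subset. The resulting vectors have pairwise distances between $k^{-1/2}$ and $(2/k)^{1/2}$. Thus $H(\sqrt{2/k})\ge ck\log(N/k)$. Take $k=\lceil C(T_1/\log N)^{2/3}\rceil$. Since $N\ge T_1^a$, we have $\log(N/k)\asymp\log N$, and the lower bound follows.

For the upper bound, average $k$ vertices drawn independently from a given weight vector. The expected squared distance to that vector is at most $1/k$. So $N^k$ balls of radius $k^{-1/2}$ cover the simplex, and $H(\varepsilon)\le C\varepsilon^{-2}\log N$. Assumption \ref{a:cover} holds with $\gamma=1/4$.

\emph{Sparse weights.} Take $k=s$, and scale the indicators of the subsets to have norm $\varepsilon\le1$. This gives $H(\varepsilon)\ge cs\log(N/s)$. A volume bound in each coordinate subspace gives $H(\varepsilon)\le Cs\log(N/s)$.

\emph{Low rank.} Volume bounds give $4^\nu\le e^{H(\varepsilon)}\le9^\nu$, the first for $\varepsilon\le1$. In the last two rows the same volume bounds verify Assumption \ref{a:cover}.

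\subsection{Proof of Theorem \ref{thm:fs}}

We may assume $\delta\le1/2$. The proof produces the factor $(1+\delta)^2/(1-\delta)^2$, and the theorem follows by renaming $\delta$. Write $m=m_\ell$, and note that $m\ge q\to\infty$. By Lemma \ref{lem:basic}(b) we may treat the training windows at scale $\ell$ as independent.

\emph{Two greedy inequalities.} Let $\mathbf y$ and $\mathbf x_j$ be the demeaned vectors of training contrasts, divided by $\sqrt m$. Let $\mathbf X$ have columns $\mathbf x_j$. Then $\hat V_\ell(\bw)=\|\mathbf y-\mathbf X\bw\|_2^2$. Let $\mathbf r_i$ be the residual after $i$ steps, and put
\[
e_i=\|\mathbf r_i\|_2^2-\hat V_\ell(\bw),\qquad
G_i=\max_{j:\,\mathbf x_j\ne0}\frac{(\mathbf r_i'\mathbf x_j)^2}{\|\mathbf x_j\|_2^2}.
\]
Projecting $\mathbf x_j$ off the selected columns shortens it and preserves $\mathbf r_i'\mathbf x_j$. Therefore $e_{i+1}\le e_i-G_i$.

Let $\hat A=\sum_j|w_j|\|\mathbf x_j\|_2$. Since $\|\mathbf r_i\|_2^2=\mathbf r_i'\mathbf y$,
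\[
\|\mathbf r_i\|_2^2=\mathbf r_i'(\mathbf y-\mathbf X\bw)+\mathbf r_i'\mathbf X\bw
\le\tfrac12\|\mathbf r_i\|_2^2+\tfrac12\hat V_\ell(\bw)+\hat A\sqrt{G_i}.
\]
When $e_i>0$, this gives $G_i\ge e_i^2/(4\hat A^2)$. While the sequence stays positive, $1/e_i$ thus increases by at least $1/(4\hat A^2)$ at each step. Hence
\begin{equation}\label{eq:slow}
e_R\le4\hat A^2/R .
\end{equation}

Next let $S$ be the support of $\bw$, and let $U$ be the selected set after $i$ steps. Suppose the Gram matrix of the columns in $U\cup S$ has eigenvalues at least $\lambda>0$. Because $\mathbf r_i$ is orthogonal to the columns in $U$,
\begin{equation}\label{eq:fast}
e_i\le\max_{\operatorname{supp}\bv\subset U\cup S}\{2\mathbf r_i'\mathbf X\bv-\|\mathbf X\bv\|_2^2\}
\le\frac1\lambda\sum_{j\in S}(\mathbf r_i'\mathbf x_j)^2
\le\frac{G_i}\lambda\sum_{j\in S}\|\mathbf x_j\|_2^2 .
\end{equation}

\emph{Sampling error.} Put $\bar R=\lfloor\delta^2m/(C_1L)\rfloor$ for a large constant $C_1$, and suppose $\bar R\ge1$. Apply Lemma \ref{lem:basic}(c), with $\pi=N^{-\bar R}/T_1$, to the treated unit together with each set of $\min(\bar R,N)$ controls. By a union bound, w.p.a.1
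\begin{equation}\label{eq:iso}
\hat V(\bv)\ge(1-\delta)V(\bv)\quad\text{for every }\bv\in\mathbb R^{N+1}\text{ that involves at most }\bar R\text{ controls}.
\end{equation}
For the fixed comparator, $\hat V_\ell(\bw)\le(1+\delta)V_\ell(\bw)$ w.p.a.1.

Write $\sigma_j^2=\Var(D^\ell_{jt})$. The moment bound in the proof of Lemma \ref{lem:basic}(c) gives
\[
E(\|\mathbf x_j\|_2^2-\sigma_j^2)_+\le\sigma_j^2\sqrt{\kappa/m},
\qquad
E(\|\mathbf x_j\|_2-\sigma_j)_+\le\sigma_j\sqrt{\kappa/m}.
\]
By Markov's inequality, w.p.a.1 we have $\hat A\le2A_\ell(\bw)$ and $\sum_{j\in S}\|\mathbf x_j\|_2^2\le2\sum_{j\in S}\sigma_j^2$.

\emph{A good candidate for (a).} Let $R$ be the largest power of two not above $\bar R$. Combining \eqref{eq:slow} and \eqref{eq:iso} gives
\begin{equation}\label{eq:cand}
V_\ell(\hat\bw_{\ell,R})\le\frac{1+\delta}{1-\delta}V_\ell(\bw)+C_\delta A_\ell(\bw)^2\frac Lm .
\end{equation}
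If $\bar R=0$, then $L/m>\delta^2/C_1$. In that case \eqref{eq:cand} holds with $R=0$, because $V_\ell(\mathbf 0)^{1/2}\le V_\ell(\bw)^{1/2}+A_\ell(\bw)$. By \eqref{eq:m}, $1/m\le10(\ell+g)/T_1$.

\emph{A good candidate for (b).} Lemma \ref{lem:basic}(a) gives $\sigma_j^2\le C\ell$, and hence $\eta\le C$. Let $R$ be the smallest power of two above $C_2(s/\eta)\log T_1$, for a large constant $C_2$. If $c_\delta$ is small, then $R+s\le\bar R$. By \eqref{eq:iso} we may take $\lambda=\eta\ell/2$ in \eqref{eq:fast} for all $i<R$.

It follows that $e_{i+1}\le(1-c\eta/s)e_i$ whenever $e_i>0$. Also $e_0\le\hat V_\ell(\mathbf 0)\le T_1^2$ w.p.a.1. Thus $e_R\le T_1^{-3}$, and \eqref{eq:iso} gives
\[
V_\ell(\hat\bw_{\ell,R})\le\frac{1+\delta}{1-\delta}V_\ell(\bw)+2T_1^{-3}.
\]

\emph{Extrapolation and validation.} In both cases Lemma \ref{lem:basic}(a) gives $V_{T_2}(\hat\bw_{\ell,R})\le K_\ell V_\ell(\hat\bw_{\ell,R})$.

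By Lemma \ref{lem:basic}(b) we may treat the validation windows as i.i.d.\ and independent of the training segment. There are $O(\log^2T_1)$ candidates and $q\ge c\log T_1$ windows. Condition on the training segment and apply Lemma \ref{lem:basic}(c). W.p.a.1, the validation variance of every candidate is at least $1-\delta$ times its true value, and that of the best candidate is at most $1+\delta$ times its true value. Therefore
\[
V_{T_2}(\hat\bw)\le\frac{1+\delta}{1-\delta}\min_{\ell',R'}V_{T_2}(\hat\bw_{\ell',R'}). \qed
\]

\subsection{Proof of Corollary \ref{cor:fs}}

In case (a), let $\ell_*$ be the largest power of two not above $1/\varepsilon$. In case (b), let it be the largest not above $c/\varepsilon$, for a small constant $c$. In both cases $g\le\ell_*$ for large $T_1$. Take $\ell=\min(T_2,\ell_*)\in\mathcal S$.

In case (a), Lemma \ref{lem:basic}(a) gives $A_\ell(\bw_0)^2\le C\ell$. The remainder in Theorem \ref{thm:fs}(a) is then at most $C\ell\ell_*\varepsilon^3\le C/\ell$. In case (b), the size condition of Theorem \ref{thm:fs}(b) holds by the choice of $\ell_*$.

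In either case, w.p.a.1,
\[
V_{T_2}(\hat\bw)\le CT_2/\ell^2\le C(1/T_2+T_2\varepsilon^2).
\]
Theorem \ref{thm:ci} gives the result. \qed

\subsection{Proof of Theorem \ref{thm:levels}}

Let $F,W,\tau_2,\dots,\tau_N$ be independent standard Gaussian random walks, started from zero at time $-T_1$. Let $u_t$ be i.i.d.\ $N(0,1)$ and independent of them. For $b\in(0,1/2]$, set
\[
y^0_{0t}=F_t+u_t,\qquad y_{1t}=F_t,\qquad
y_{jt}=F_t+u_t+bW_t+\tau_{jt}\quad(j\ge2).
\]
The vector $\bw_0$ that puts all weight on unit 1 has $V_\ell(\bw_0)=2/\ell$. For $\bw$ in the simplex, write $\theta=\sum_{j\ge2}w_j$. The residual is
\[
e_t=(1-\theta)u_t-\sum_{j\ge2}w_j(bW_t+\tau_{jt}).
\]

Given the pre-treatment data, the error of $\check\Delta$ is Gaussian. The future increments of $W$ alone contribute a variance of at least $\check\theta^2b^2T_2/3$. If $\check\theta>1/4$, the error therefore exceeds $b\sqrt{T_2}/14$ in absolute value with conditional probability above $1/2$. It suffices to show that $\Pr(\check\theta>1/4)\ge0.9$.

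\emph{Small values of $\theta$ fit badly.} Norms below are over the pre-treatment period. By the law of large numbers, $\|\nabla u\|_2^2=(2+o_p(1))T_1$. A chi-squared tail bound and $\log N=o(T_1)$ give
\[
\max_j\|\nabla(bW+\tau_j)\|_2^2\le(5/4+o_p(1))T_1 .
\]
By the triangle inequality, w.p.a.1 every $\bw$ with $\theta\le1/4$ has $\|\nabla e\|_2^2\ge0.6T_1$. Differencing has operator norm at most 2 and removes constants. So each such $\bw$ has a sum of squares in levels of at least $0.15T_1$, for any intercept.

\emph{Part (b).} Take $b=1/2$. Equal weights on the units $j\ge2$ give $\|\nabla e\|_2^2=(1/4+o_p(1))T_1$. Hence $\check\theta>1/4$ w.p.a.1.

\emph{Part (a).} Take $b^4=\log N/(400T_1)$ and $n=\lfloor\log N/(2b^2)\rfloor$. Then $n\to\infty$ and $n=o(T_1)$. The eigenvalues of the random walk covariance $\boldsymbol\Gamma$ are
\[
\lambda_k=\Big\{4\sin^2\frac{(2k-1)\pi}{4T_1+2}\Big\}^{-1}\le\frac{9T_1^2}{4k^2},
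\qquad\text{and}\qquad\sum_k\lambda_k\le T_1^2 .
\]
In the eigenbasis, the $k$-th coordinates of $W$ and $\tau_j$ are $\sqrt{\lambda_k}\,\zeta_k$ and $\sqrt{\lambda_k}\,\chi_{jk}$. All $\zeta_k$ and $\chi_{jk}$ are independent standard normals. Put
\[
\boldsymbol\zeta=(\zeta_1,\dots,\zeta_n)',\qquad
p_j=-\sum_{k\le n}\chi_{jk}\zeta_k/\|\boldsymbol\zeta\|_2 .
\]
The $p_j$ are i.i.d.\ $N(0,1)$ and independent of $\boldsymbol\zeta$.

W.p.a.1 we have $b\|\boldsymbol\zeta\|_2\le\sqrt{\log N}$, and each of the sets $\{j:p_j\ge\sqrt{\log N}\}$ and $\{j:p_j\le0\}$ has at least $N^{0.4}$ members. On this event, mix the uniform weights on the two sets so that
\[
\sum_jw_jp_j=b\|\boldsymbol\zeta\|_2 .
\]
These weights depend only on $\boldsymbol\zeta$ and $(p_j)$. They have $\theta=1$ and $\|\bw\|_2^2\le N^{-0.4}\le T_1^{-1.2}$.

By construction, the first $n$ standardized coordinates of $bW+\sum_jw_j\tau_j$ have no component along $\boldsymbol\zeta$. Given $\boldsymbol\zeta$ and $(p_j)$, they have mean zero and covariance at most $\|\bw\|_2^2\mathbf I$. Each remaining coordinate has mean zero and variance $b^2+\|\bw\|_2^2$. The conditional expectation of $\|e\|_2^2$ is therefore at most
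\[
\|\bw\|_2^2T_1^2+b^2\sum_{k>n}\lambda_k
\le o(T_1)+\frac{9b^2T_1^2}{4n}=\Big(\frac9{800}+o(1)\Big)T_1 .
\]
By Markov's inequality, these weights have a sum of squares below $0.15T_1$ with probability at least $0.925-o(1)$. Hence $\Pr(\check\theta>1/4)\ge0.9$ for large $T_1$. \qed

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Abadie, A., Diamond, A., Hainmueller, J., 2010. Synthetic control methods for comparative case studies. \emph{J. Amer. Statist. Assoc.} 105.

Abadie, A., Diamond, A., Hainmueller, J., 2015. Comparative politics and the synthetic control method. \emph{Amer. J. Polit. Sci.} 59.

Abadie, A., Gardeazabal, J., 2003. The economic costs of conflict: a case study of the Basque Country. \emph{Amer. Econ. Rev.} 93.

Andrews, D.W.K., 2003. End-of-sample instability tests. \emph{Econometrica} 71.

Bai, C., Li, Q., Ouyang, M., 2014. Property taxes and home prices: a tale of two cities. \emph{J. Econometrics} 180.

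Barron, A., Cohen, A., Dahmen, W., DeVore, R., 2008. Approximation and learning by greedy algorithms. \emph{Ann. Statist.} 36.

Birg\'e, L., 1983. Approximation dans les espaces m\'etriques et th\'eorie de l'estimation. \emph{Z. Wahrsch. Verw. Gebiete} 65.

Cattaneo, M., Feng, Y., Titiunik, R., 2021. Prediction intervals for synthetic control methods. \emph{J. Amer. Statist. Assoc.} 116.

Chernozhukov, V., W\"uthrich, K., Zhu, Y., 2025. Debiasing and $t$-tests for synthetic control inference on average causal effects. arXiv:1812.10820.

Das, A., Kempe, D., 2011. Submodular meets spectral: greedy algorithms for subset selection, sparse approximation and dictionary selection. \emph{ICML}.

Engle, R., 1974. Band spectrum regression. \emph{Internat. Econom. Rev.} 15.

Harvey, A., Thiele, S., 2021. Cointegration and control: assessing the impact of events using time series data. \emph{J. Appl. Econometrics} 36.

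Hsiao, C., Ching, H.S., Wan, S.K., 2012. A panel data approach for program evaluation. \emph{J. Appl. Econometrics} 27.

Le Cam, L., 1973. Convergence of estimates under dimensionality restrictions. \emph{Ann. Statist.} 1.

Li, K.T., 2020. Statistical inference for average treatment effects estimated by synthetic control methods. \emph{J. Amer. Statist. Assoc.} 115.

Liu, Z., Xu, Y., 2026. The harmonic synthetic control method. Preprint.

Masini, R., Medeiros, M., 2021. Counterfactual analysis with artificial controls: inference, high dimensions, and nonstationarity. \emph{J. Amer. Statist. Assoc.} 116.

Mei, Z., Shi, Z., 2024. On LASSO for high dimensional predictive regression. \emph{J. Econometrics} 242.

Oliveira, R.I., 2016. The lower tail of random quadratic forms with applications to ordinary least squares. \emph{Probab. Theory Related Fields} 166.

Phillips, P.C.B., 1998. New tools for understanding spurious regressions. \emph{Econometrica} 66.

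Robinson, P.M., 1994. Semiparametric analysis of long-memory time series. \emph{Ann. Statist.} 22.

Shi, Z., Huang, J., 2019. Forward-selected panel data approach for program evaluation. arXiv:1908.05894.

Shi, Z., Xi, J., Xie, H., 2025. A synthetic business cycle approach to counterfactual analysis with nonstationary macroeconomic data. Preprint.

Smeekes, S., Wijler, E., 2021. An automated approach towards sparse single-equation cointegration modelling. \emph{J. Econometrics} 221.

Spruk, R., 2026. Honest inference for synthetic controls with imperfect fit: time-split validity and the choice of anchor. arXiv:2610.32383.

Sun, L., Ben-Michael, E., Feller, A., 2024. Temporal aggregation for the synthetic control method. \emph{AEA Papers Proc.} 114.

Yang, Y., Barron, A., 1999. Information-theoretic determination of minimax rates of convergence. \emph{Ann. Statist.} 27.

Yu, B., 1994. Rates of convergence for empirical processes of stationary mixing sequences. \emph{Ann. Probab.} 22.

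\endgroup
\end{document}
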